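# Number-on-the-Forehead Membership in Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study membership in a fixed regular language when the letters of the input are written on the foreheads of $k$ players, so that each player sees every letter except their own. We ask when a constant number of bits of communication is enough.

We first consider the language $L_k=\Sigma^*a_1\Sigma^*\cdots a_k\Sigma^*$, for distinct letters $a_1,\dots,a_k$. It is easily decided by $k+1$ players with constant communication. We prove, for every $k\ge2$, that $k$ players cannot achieve this. Pudlák proved the cases $k=4$ and $k=5$ in 2003, and to our knowledge all larger cases were open. We also show that $k$ players need only $O(\log^{(k-1)}n)$ bits, where $\log^{(i)}$ is the $i$-fold iterated logarithm.

We then determine all regular languages of constant three-party complexity, by two decidable conditions on the syntactic monoid. Every other regular language requires $\Omega(\log\log n)$ bits, and this gap is optimal. Among aperiodic monoids, the constant class is exactly the first-last variety $\mathbf{FL}$ that arises in out-of-order membership.

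## 1. Introduction

The communication complexity of a regular language measures how hard membership becomes when the input is scattered among several parties. For two parties the answer is known: the deterministic complexity is constant, logarithmic or linear, and it is constant exactly for the commutative languages [10].

With more parties, the standard model is the *number-on-the-forehead* model of Chandra, Furst and Lipton [3], in which each letter is hidden from just one player. The views now overlap, and constant communication can detect the order of letters. For instance, if a word contains $a_1\cdots a_k$ as a scattered subword, then one of $k+1$ players sees an entire occurrence.

This leads to two questions. Is that extra player necessary? And, for a fixed number of players beyond two, which regular languages have constant complexity? We answer the first question for every $k$, and the second for three players.

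**Related work.** The multiparty study of regular languages was started by Raymond, Tesson and Thérien [9]. They proved that a finite group has constant $k$-party complexity if it is nilpotent of class at most $k-1$, and linear complexity otherwise. They also showed that every monoid of the variety $\mathbf{DA}$ has constant complexity for some number of players. Chattopadhyay, Krebs, Koucký, Szegedy, Tesson and Thérien [4] later characterized the regular languages that have constant complexity for *some* number of players. Their characterization does not determine that number. We know of no earlier classification for a fixed number of players greater than two.

The closest work on *subword languages* is that of Pudlák [8]. He used Hindman's theorem to prove that the $k$-party complexity of $L_k$ is unbounded for $k=4$ and $k=5$, the smaller cases being already known. We are not aware of a result for any $k\ge6$. Our proof uses minimal left ideals of ultrafilters, a method that we borrow from the algebraic proof of van der Waerden's theorem [2].

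Our starting point is the work of Amarilli, Labbe and Paperman [1] on *out-of-order membership*, a streaming problem. Their main structural idea, which has a precursor in [10], is to retain the first few and last few occurrences of each letter. Under a suitable equation, the other occurrences can be moved or erased, and only need to be counted. When the equation fails, the offending elements yield a lower bound. They do not study the multiparty model, but we show that this idea determines the constant class for three players.

**Contributions.** Section 2 defines the problem and introduces *fooling pairs*, a limit form of the fooling sets used in [1].

Section 3 treats the languages $L_k$. We show that $k$ players need unbounded communication (Theorem 3.1). We complement this with an iterated-logarithm protocol, which shows that any such lower bound must grow very slowly. See Table 1.

Section 4 treats three players and arbitrary finite monoids. We characterize constant complexity and prove a gap above it (Theorem 4.1). The protocol computes the first-last subword together with modular counts of letters and of pairs of letters. See Table 2. We conclude in Section 5.

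| Language | $k$ players | $k+1$ players |
|---|---|---|
| $L_2$ | $\Theta(\log n)$ (known) | $O(1)$ |
| $L_3$ | $\Theta(\log\log n)$ | $O(1)$ |
| $L_k$, $k\ge4$ | unbounded, $O(\log^{(k-1)}n)$ | $O(1)$ |

*Table 1. Complexity of the subword languages.*

| Players | Aperiodic monoids | All monoids |
|---|---|---|
| 2 | commutative [9] | commutative [10] |
| 3 | $\mathbf{FL}$ (Corollary 4.5) | conditions (A) and (B) (Theorem 4.1) |

*Table 2. Monoids of constant complexity.*

## 2. Problem Statement and First Results

In this section we define the model, recall the easy upper bound for subword languages, and set up our method for proving unboundedness.

**Problem statement.** Fix $k\ge2$ and a language $L\subseteq\Sigma^*$. An input of length $n$ consists of $n$ *rounds* of $k$ cells. Each cell holds a letter or is blank. Reading the cells in order and skipping the blanks gives a word $w$. The $j$-th cell of every round is on the forehead of player $j$, whose *view* consists of all the other cells.

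The players follow a deterministic protocol, writing bits on a shared board. The final contents of the board, called the *transcript*, must determine whether $w\in L$. We write $C_k(L)$ for the least worst-case number of bits, as a function of $n$. Any assignment of positions to players can be simulated by using one round per position, so this is the worst-case partition model of [9].

For a finite monoid $M$, we define $C_k(M)$ in the same way: the letters are the elements of $M$, and the players must compute their product. A regular language and its syntactic monoid have the same complexity, up to constant factors in the cost and in $n$. Indeed, each element is represented by a word of bounded length, and is identified by membership tests in finitely many contexts.

**Views and transcripts.** A protocol of cost $c$ has at most $2^c$ transcripts. For a view $V$ of player $j$, let $T_j(V)$ be the set of transcripts of the inputs on which player $j$ has view $V$. We use the following standard fact.

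**Fact 2.1.** *An input with views $V_1,\dots,V_k$ has transcript $\tau$ if and only if $\tau\in T_j(V_j)$ for every $j$.*

The nontrivial direction is an induction on the bits of $\tau$: each bit depends only on the earlier bits and on the view of the speaker.

**Constant upper bound with one more player.** Throughout, $L_k$ is the set of words containing $a_1\cdots a_k$ as a scattered subword, where the $a_i$ are distinct.

**Proposition 2.2** (see [9]). *We have $C_{k+1}(L_k)=O(1)$.*

*Proof.* An occurrence of $a_1\cdots a_k$ involves at most $k$ foreheads. Each player announces whether they see an occurrence. ∎

**Fooling pairs for lower bounds.** Let $A=A_1\sqcup\dots\sqcup A_k$ be an alphabet, and allow only inputs in which the letters of $A_j$ are on forehead $j$. Let $\pi_j$ be the morphism that erases the letters of $A_j$. For an ultrafilter $p$ on $A^*$, its image $\pi_j(p)=\{V:\pi_j^{-1}(V)\in p\}$ is an ultrafilter on $(A\setminus A_j)^*$.

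A *fooling pair* for $L\subseteq A^*$ is a pair of ultrafilters $p,q$ on $A^*$ such that

$$L\notin p,\qquad L\in q,\qquad \pi_j(p)=\pi_j(q)\ \text{ for all } j.$$

**Lemma 2.3.** *If $L$ has a fooling pair, then its $k$-party complexity is unbounded.*

*Proof.* Assume that there are protocols of cost at most $c$ for all $n$. We first remove their dependence on the positions of the letters, by a Ramsey argument of the kind used in [4].

Fix $\ell$. For each $j$ and each word $v\in(A\setminus A_j)^*$ with $|v|\le\ell$, we color the sets of $|v|$ rounds. Given such a set, write $v$ in these rounds, one letter per round, and leave all other cells blank. This gives a view $V$ of player $j$, and the color is $T_j(V)$. Colors are sets of bit strings of length at most $c$, so the palette is finite and independent of $n$ and $\ell$.

For $n$ large, Ramsey's theorem gives a set $H$ of $\ell$ rounds that is homogeneous for all these colorings. Let $\chi_j(v)$ be the common color associated with $j$ and $v$. If a word $w$ of length at most $\ell$ is written in rounds of $H$, then the view of player $j$ has color $\chi_j(\pi_j(w))$. By Fact 2.1, these $k$ colors determine whether $w\in L$.

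This holds for every $\ell$. By Kőnig's lemma, there are finite colorings $\chi_j$ of the whole sets $(A\setminus A_j)^*$ such that $(\chi_j(\pi_j(w)))_j$ determines whether $w\in L$, for all $w\in A^*$.

Now let $p,q$ be a fooling pair. For each $j$, some color class $F_j$ of $\chi_j$ belongs to $\pi_j(p)=\pi_j(q)$. The set $W=\bigcap_j\pi_j^{-1}(F_j)$ therefore belongs to both $p$ and $q$. Hence $W\setminus L\in p$ and $W\cap L\in q$, so both sets are nonempty. But all words of $W$ have the same $k$ colors, a contradiction. ∎

## 3. Subword Languages

In this section we show that the extra player in Proposition 2.2 is necessary, and we bound the cost of doing without that player.

**Theorem 3.1.** *Fix $k\ge2$.*

- *The complexity $C_k(L_k)$ is unbounded. This holds even if each letter $a_j$ may appear only on forehead $j$.*
- *We have $C_k(L_k)=O(\log^{(k-1)}n)$.*

We prove the two points in turn.

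**Lower bound.** The idea is to build a word outside $L_k$ in which every player sees a factor so rich that further letters can go unnoticed. This factor is in a different place for each player.

For an alphabet $B$, let $\beta B^*$ be the compact space of ultrafilters on $B^*$, in which words are identified with principal ultrafilters. Its product is defined by

$$W\in pq\iff\{u:\{v:uv\in W\}\in q\}\in p .$$

We use the following classical facts [7, Chapters 2 and 4].

1. This product makes $\beta B^*$ a monoid, and $x\mapsto xy$ is continuous for every $y$. If $U\in p$ and $V\in q$, then $UV\in pq$.
2. A morphism of free monoids extends, by taking images of ultrafilters, to a morphism of the corresponding monoids of ultrafilters.
3. Every nonempty closed subsemigroup of $\beta B^*$ contains an idempotent (the Ellis–Numakura lemma).

Call $x\in\beta B^*$ *minimal* if for every $y\in\beta B^*$ there is $z\in\beta B^*$ with $zyx=x$. We include the proof of three standard properties.

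**Lemma 3.2.** *The following hold in $\beta B^*$.*

- *(a) Minimal elements exist.*
- *(b) If $x$ is minimal, then so is $uxv$, for all $u,v$.*
- *(c) If $x$ is minimal and $e=yx$ is idempotent, then $xe=x$.*

*Proof.* (a) By compactness and Zorn's lemma, there is a minimal nonempty closed left ideal $I$. Let $x\in I$. For any $y$, the set $(\beta B^*)yx$ is a closed left ideal contained in $I$. It therefore equals $I$ and contains $x$.

(b) Given $y$, choose $z$ with $z(yu)x=x$. Then $(uz)y(uxv)=uxv$.

(c) Choose $z$ with $ze=x$. Then $xe=zee=ze=x$. ∎

*Proof of the first point of Theorem 3.1.* Let $A_j=\{a_j\}$, let $A=\{a_1,\dots,a_k\}$, and let $B_j=A\setminus\{a_j\}$. Choose a minimal element $g_j$ of $\beta B_j^*$ and regard it as an ultrafilter on $A^*$. Define

$$p=g_1g_2\cdots g_k .$$

The ultrafilter $p$ contains the language $B_1^*B_2^*\cdots B_k^*$, which is disjoint from $L_k$. Indeed, in an occurrence of $a_1\cdots a_k$, induction on $j$ shows that $a_j$ must lie after the $j$-th factor, which is impossible for $j=k$. Thus $L_k\notin p$.

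Since $\pi_j(g_j)=g_j$, the element $\pi_j(p)$ has $g_j$ as a factor. By Lemma 3.2(b), it is minimal in $\beta B_j^*$.

Let $s=a_1\cdots a_k$. The set $(\beta A^*)sp$ is a closed subsemigroup, so it contains an idempotent $e=ysp$. Define

$$q=pe=pysp .$$

Then $q$ contains $A^*sA^*$, so $L_k\in q$.

Finally, $\pi_j(e)=\pi_j(ys)\,\pi_j(p)$ is idempotent. Lemma 3.2(c) gives

$$\pi_j(q)=\pi_j(p)\,\pi_j(e)=\pi_j(p)$$

for every $j$. So $p,q$ is a fooling pair, and Lemma 2.3 applies. ∎

**Upper bound.** In the *chain problem*, the input consists of sets $S_1,\dots,S_k\subseteq\{0,\dots,N-1\}$, and player $j$ sees all of them except $S_j$. The question is whether there are $s_1<\dots<s_k$ with $s_j\in S_j$. Let $D_k(N)$ be its complexity. Clearly $D_2(N)=O(\log N)$.

The next lemma compares first and last occurrences through their highest differing bit, as in the stepping-up construction of Ramsey theory [6].

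**Lemma 3.3.** *For $k\ge3$, we have $D_k(N)\le2D_{k-1}(\lceil\log N\rceil+k)+O(k)$.*

*Proof.* Define the leftmost and rightmost partial chains by

$$x_1=\min S_1,\qquad x_j=\min\{s\in S_j:s>x_{j-1}\},$$
$$y_k=\max S_k,\qquad y_j=\max\{s\in S_j:s<y_{j+1}\}.$$

Some of these may be undefined, and a comparison involving an undefined value is false. Player 2 first checks that $x_1<y_k$. If not, the answer is no.

For $s<s'$, let $\lambda(s,s')$ be the index of the highest bit in which they differ, counting from 0. Let $\ell=\lambda(x_1,y_k)$, and obtain $z$ from $y_k$ by clearing its $\ell$ lowest bits. Then $x_1<z\le y_k$, and:

- for $s<y_k$, we have $s\ge z$ if and only if $\lambda(s,y_k)<\ell$;
- for $s>x_1$, we have $s<z$ if and only if $\lambda(x_1,s)<\ell$.

If there is a chain, then there is one from $x_1$ to $y_k$, and it crosses $z$. So a chain exists if and only if $x_j<z\le y_{j+1}$ for some $j<k$.

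Players $2,\dots,k-1$ know $\ell$ and $z$. Player 2 compares $y_3,\dots,y_k$ with $z$, and player $k-1$ compares $x_1,\dots,x_{k-2}$ with $z$. It remains to test whether $y_2\ge z$ and whether $x_{k-1}<z$. These tests are symmetric, and we describe the first.

Player 1 knows $y_2,\dots,y_k$, and announces whether $y_2$ is defined. Suppose that it is. For $2\le j\le k-1$, let

$$\lambda_j=\lambda(y_j,y_k),\qquad \Lambda_j=\{\lambda(s,y_k):s\in S_j,\ s<y_k\}.$$

Player 1 announces the *ties*, namely the indices $j\in\{2,\dots,k-2\}$ with $\lambda_j=\lambda_{j+1}$.

The function $s\mapsto\lambda(s,y_k)$ is non-increasing on $s<y_k$. Hence $\lambda_{k-1}=\min\Lambda_{k-1}$. Further, $\lambda_j$ is the least element of $\Lambda_j$ that is at least $\lambda_{j+1}$ if $j$ is a tie, and the least one greater than $\lambda_{j+1}$ otherwise.

It follows that $y_2\ge z$ if and only if there are $t_j\in\Lambda_j$ with

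$$t_{k-1}\le\dots\le t_2<\ell,$$

where the inequality $t_{j+1}\le t_j$ must be strict unless $j$ is a tie. Shift each $\Lambda_j$ up by the number of ties that are at least $j$, and shift $\ell$ up by the total number of ties. All the inequalities then become strict.

Among players $1,\dots,k-1$, everyone except player $j$ knows $\Lambda_j$, and everyone except player 1 knows $\ell$. We have thus obtained a chain problem for $k-1$ players, on a domain of size at most $\lceil\log N\rceil+k$. ∎

*Proof of the second point of Theorem 3.1.* By induction, $D_k(N)=O(\log^{(k-1)}N)$. To decide $L_k$, consider each map $\sigma:\{1,\dots,k\}\to\{1,\dots,k\}$, and look for an occurrence in which each $a_j$ is on forehead $\sigma(j)$. If $\sigma$ is not surjective, one player can do this alone. Otherwise it is a chain problem with $N=kn$. ∎

## 4. Three-Party Monoid Evaluation

In this section we classify the finite monoids of constant three-party complexity. By Section 2, this also classifies the regular languages.

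For an idempotent $e$ of $M$, the set $eMe$ is a monoid with identity $e$. Its invertible elements are called its *units*. We consider two conditions, each required for every idempotent $e$.

- **(A)** For all $x,y\in M$, we have $exye=exeye$.
- **(B)** For all units $g,h$ of $eMe$, the commutator $g^{-1}h^{-1}gh$ commutes with every element of $eMe$.

Condition (A) says that $x\mapsto exe$ is a morphism from $M$ to $eMe$. Both conditions can be checked in polynomial time from the multiplication table.

**Theorem 4.1.** *Let $M$ be a finite monoid.*

- *If $M$ satisfies (A) and (B), then $C_3(M)=O(1)$.*
- *If $M$ violates (A), then $C_3(M)=\Omega(\log\log n)$.*
- *If $M$ violates (B), then $C_3(M)=\Omega(\log n)$.*

We begin with the protocol, and then give one lower bound for each condition.

**Constant upper bound.** Assume (A) and (B). Let $t=|M|$, and choose $\omega\ge1$ such that $x^\omega$ is idempotent for all $x\in M$. For words over the alphabet $M$, write $u\equiv v$ if they have the same product. Call a word *$a$-rich* if it has at least $t$ occurrences of $a$. We will use the fact that, in a finite monoid, every factor of the identity is a unit.

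**Claim 4.2.** *If $u$ and $v$ are $a$-rich, then $uv\equiv ua^\omega v$.*

*Proof.* Consider the prefixes of $u$ that end just before its first $t$ occurrences of $a$, together with $u$ itself. Two of these $t+1$ prefixes have the same product. So we can write $u=u_1au_2u_3$ with $u_1\equiv u_1au_2$. This gives $u\equiv u_1eu_3$, where $e=(au_2)^\omega$.

Applying the morphism $x\mapsto exe$ to this expression for $e$ shows that $eae$ is a unit of $eMe$. Hence $ea^\omega e=(eae)^\omega=e$, and the product of $u$ lies in $Ma^\omega M$. The same holds for $v$.

Write $u\equiv u'a^\omega x$ and $v\equiv ya^\omega v'$. Condition (A) for the idempotent $a^\omega$ gives

$$uv\equiv u'a^\omega xy\,a^\omega v'\equiv u'a^\omega x\,a^\omega\,y\,a^\omega v'\equiv ua^\omega v. \qquad ∎$$

For $a\ne b$, let $e=(a^\omega b^\omega)^\omega$. As in the proof above, $g=eae$ and $h=ebe$ are units of $eMe$. Define $c_{ab}=g^{-1}h^{-1}gh$.

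**Claim 4.3.** *Suppose that each of $u$ and $v$ is both $a$-rich and $b$-rich. Then, for every word $x$,*

$$u\,ab\,v\equiv u\,ba\,c_{ab}\,v,\qquad u\,c_{ab}\,x\,v\equiv u\,x\,c_{ab}\,v,\qquad u\,c_{ab}^{\omega}\,v\equiv uv .$$

*Proof.* By repeated use of Claim 4.2, the element $e$ can be inserted or deleted anywhere between $u$ and $v$. The first relation now follows from $eaebe=gh=hg\,c_{ab}$. The second follows from (B), which says that $c_{ab}$ commutes with $exe$. The third follows from $c_{ab}^\omega=e$. ∎

As in [1], the *first-last subword* of $w$ keeps the first $t$ and the last $t$ occurrences of each letter. Write it as $s_1\cdots s_m$, and write

$$w=w_0s_1w_1\cdots s_mw_m .$$

We call the factors $w_i$ the *gaps*. Gap $i$ is *$a$-central* if both $s_1\cdots s_i$ and $s_{i+1}\cdots s_m$ are $a$-rich. Every gap that contains an $a$ is $a$-central.

The next lemma extends the first-last argument of [1] by counts of pairs. Such counts are the classical invariants for nilpotent groups of class two [11].

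**Lemma 4.4.** *The product of $w$ is determined by:*

1. *its first-last subword;*
2. *the number of occurrences of each letter in each gap, modulo $\omega$;*
3. *for all $a\ne b$, the number of pairs consisting of an $a$ and a later $b$, modulo $\omega$.*

*Proof.* Fix a total order on $M$. For each pair $a>b$ such that some gap is both $a$-central and $b$-central, designate one such gap. This choice depends only on the first-last subword.

We sort the letters of each gap by adjacent swaps, leaving $s_1,\dots,s_m$ in place. By Claim 4.3, replacing $ab$ with $ba$ preserves the product if we also insert a token $c_{ab}$. By the same claim, we can immediately move this token to the start of its designated gap. There we keep the tokens grouped by pair, in a fixed order. The letters $s_i$ supply all the richness that these moves require.

At the end, each gap consists of powers of tokens followed by a sorted word. The exponent of $c_{ab}$ is the number $n_{ab}$ of pairs of $w$ consisting of an $a$ and a later $b$ *in the same gap*. By Claims 4.2 and 4.3, all exponents can be reduced modulo $\omega$.

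Items 1 and 2 determine, modulo $\omega$, the number of pairs that are not within a single gap. Together with item 3, they therefore determine $n_{ab}$ modulo $\omega$. So the three items determine the reduced word, and hence the product. ∎

*Proof of the first point of Theorem 4.1.* A *name* specifies a letter $a$, a forehead $j$, and one of the first $t$ or last $t$ occurrences of $a$ on that forehead. There are constantly many names. For any two foreheads, some player sees both. The players can thus announce the following with $O(1)$ bits:

- which names refer to actual positions, and how any two such positions compare;
- for each name, letter and forehead, the number of occurrences of that letter on that forehead before the named position, modulo $\omega$;
- for any two letters and any two foreheads, the corresponding number of ordered pairs, modulo $\omega$.

The first $t$ occurrences of $a$ in $w$ are all named, so they are the first $t$ named occurrences of $a$. The same holds for the last $t$. The announcements therefore give item 1 of Lemma 4.4. Items 2 and 3 follow by taking sums and differences. ∎

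**Doubly logarithmic lower bound.** We now assume that $exye\ne exeye$ for some idempotent $e$. The proof repeatedly shrinks a set of positions, eliminating one transcript at each step.

*Proof of the second point of Theorem 4.1.* Take a protocol for length $n$ with $r$ transcripts. We consider the following inputs $(u,S,v)$, where $1<u<v<n$ are even rounds:

- forehead 1 holds $x$ in round $u$;
- forehead 3 holds $y$ in round $v$;
- forehead 2 holds $e$ in the rounds of a set $S$, which consists of $1$, $n$ and some odd rounds.

All other cells are blank. The product is $exeye$ if $S$ has an element between $u$ and $v$, and $exye$ otherwise.

The view of player 2 is just $(u,v)$. For a set $U$ of even rounds strictly between $1$ and $n$, define

$$T(U)=\bigcup_{u<v\text{ in }U}T_2(u,v).$$

Let $m=4^r+1$. We claim that, if $|U|\ge m$, then there is $U'\subseteq U$ with $|U'|\ge|U|/(2m^2)$ and $T(U')\subsetneq T(U)$.

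Split $U$ into $m$ consecutive parts, each of size at least $\lfloor|U|/m\rfloor$. Choose $S$ to have an element between any two consecutive parts, and none between two elements of the same part. The *type* of $i\in U$ is the pair $(T_3(i,S),T_1(S,i))$, where $i$ is used first as the round of $x$ and then as the round of $y$. There are at most $4^r$ types.

In each part, keep only the elements of a most frequent type. At least $|U|/(2m^2)$ elements remain in each part. Two parts keep the same type; call their remaining sets $U'$ and $U''$, with $U'$ on the left.

Pick $u\in U'$ and $v\in U''$, and let $\tau$ be the transcript of $(u,S,v)$. Its output is $exeye$, and $\tau\in T(U)$. For any $u'<v'$ in $U'$, equality of types gives $\tau\in T_3(u',S)$ and $\tau\in T_1(S,v')$. If also $\tau\in T_2(u',v')$, then $(u',S,v')$ has transcript $\tau$ by Fact 2.1. This is impossible, since its product is $exye$. Hence $\tau\notin T(U')$, which proves the claim.

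As $|T(U)|\le r$, the claim cannot be applied $r+1$ times in succession. So there are fewer than $(2m^2)^{r+1}$ even rounds strictly between $1$ and $n$. This gives $\log n=O(r^2)$, and the cost is at least $\log r=\Omega(\log\log n)$. ∎

**Logarithmic lower bound.** We now assume that $cs\ne sc$, where $s\in eMe$ and $c=g^{-1}h^{-1}gh$ for units $g,h$ of $eMe$. We encode inner products and use the standard spectral bound on their bias [5].

*Proof of the third point of Theorem 4.1.* Let $o$ be the order of $c$. The integers $i$ with $c^is=sc^i$ form a subgroup $d\mathbb Z$, with $d\ge2$. Let $\zeta$ be a primitive $d$-th root of unity. The matrix

$$Z_\kappa=\begin{pmatrix}1&1\\1&\zeta^\kappa\end{pmatrix}$$

has Frobenius norm 2, and has rank 2 when $\kappa\not\equiv0\pmod d$. So its spectral norm is always at most 2, and is at most $2\rho$ when $\kappa\not\equiv0$, for a constant $0<\rho<1$.

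Take a protocol for length $n$ with $r$ transcripts. Let $m=r+o$, and choose $b=O(r^2)$ such that $\rho^b2^{rm}<d^{-m}$. We show that $n<2mb$. This gives $n=O(r^3)$, and hence cost $\Omega(\log n)$.

Suppose that $n\ge2mb$. Let $x,y\in\{0,1\}^{mb}$, each divided into $m$ blocks of $b$ bits. For each index $i$, use two rounds to write

$$g^{-x_i}h^{-y_i}g^{x_i}h^{y_i}=c^{x_iy_i},$$

with the powers of $g$ on forehead 1 and those of $h$ on forehead 2. Forehead 3 holds a single $s$, just after block $j$, for some $j\in\{1,\dots,m\}$. Writing $\alpha_j=\sum_{i\le jb}x_iy_i$, the product is

$$c^{\alpha_j}\,s\,c^{\alpha_m-\alpha_j}.$$

Together with $\alpha_m\bmod o$, this product determines $\alpha_j\bmod d$.

The three views are $(y,j)$, $(x,j)$ and $(x,y)$. Choose sets $X,Y\subseteq\{0,1\}^{mb}$, each of density at least $2^{-rm}$, such that $(T_2(x,j))_j$ is constant on $X$ and $(T_1(y,j))_j$ is constant on $Y$. On $X\times Y$, Fact 2.1 shows that all the residues $\alpha_j\bmod d$ are determined by $T_3(x,y)$ and $\alpha_m\bmod o$. So the vector $I(x,y)\in\mathbb Z_d^m$ of blockwise inner products takes at most $o2^r<d^m$ values on $X\times Y$.

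On the other hand, let $\kappa\in\mathbb Z_d^m$ be nonzero. The matrix $(\zeta^{\kappa\cdot I(x,y)})_{x,y}$ is the tensor product of $b$ copies of each $Z_{\kappa_j}$. Its spectral norm is thus at most $2^{mb}\rho^b$. Its average over $X\times Y$ has modulus at most

$$\frac{2^{mb}\rho^b}{\sqrt{|X||Y|}}\le\rho^b2^{rm}<d^{-m}.$$

By Fourier inversion on $\mathbb Z_d^m$, the vector $I$ takes all $d^m$ values on $X\times Y$. This is a contradiction. ∎

**Consequences and examples.** The variety $\mathbf{FL}$ of [1] is defined by the equation

$$(xy)^\omega\,uv\,(xz)^\omega=(xy)^\omega\,uxv\,(xz)^\omega .$$

**Corollary 4.5.** *An aperiodic monoid has constant three-party complexity if and only if it belongs to $\mathbf{FL}$.*

*Proof.* Condition (B) holds trivially, since all subgroups are trivial. Taking $x=e$ and $y=z=1$ in the equation gives (A). Conversely, assume (A). The two outer factors can be written as $x$-rich words, so Claim 4.2 lets us insert $x^\omega$ between $u$ and $v$. We replace it with $x^\omega x$ by aperiodicity, and then delete $x^\omega$ by the same claim. ∎

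**Example 4.6.** The syntactic monoid of $L_3$ violates (A), with $e=a_2$, $x=a_1$ and $y=a_3$. Indeed, $a_2a_1a_3a_2\notin L_3$, whereas $a_2a_1a_2a_3a_2\in L_3$. With Theorem 3.1, this gives $C_3(L_3)=\Theta(\log\log n)$. So the gap in Theorem 4.1 cannot be widened.

**Example 4.7.** Let $L\subseteq\{a,b,\#\}^*$ consist of the words with exactly one $\#$ and an even number of scattered occurrences of $ab$ before it. The only idempotents of its syntactic monoid are $1$ and $0$, so (A) holds. We have $a^2=b^2=1$, so the commutator of $a$ and $b$ is $abab$. Since $abab\#\notin L$ and $\#abab\in L$, condition (B) fails.

Conversely, the players can check that there is exactly one $\#$, announce its position, and then count pairs modulo 2. Hence $C_3(L)=\Theta(\log n)$.

## 5. Conclusion and Future Work

We have shown that detecting a scattered subword of $k$ distinct letters with constant communication takes exactly $k+1$ players. We have also classified the regular languages of constant three-party complexity, with an optimal gap of $\Omega(\log\log n)$ above that class. The first-last subword, supplemented by modular counts, captures everything that three players can compute about a product with constantly many bits.

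Two questions remain open. The first concerns growth rates. For $k\ge4$, our lower bound for $L_k$ uses compactness and gives no explicit rate. We do not know whether $O(\log^{(k-1)}n)$ is optimal, as it is for $k=2$ and $k=3$.

The second is the classification for each fixed $k\ge4$. Fooling pairs give necessary conditions for any number of players, but we do not know whether constant $k$-party complexity is decidable. A natural first step is to find the number of players needed to detect a subword with repeated letters.
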